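# A short proof of the persistence of conormal analyticity for the Euler equations in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingimarson, Kukavica and Sammartino proved that a solution of the 3D Euler equations in the half-space stays conormally analytic as long as it stays in $H^r$, $r\ge4$. We give a short proof, for both of their norms, with a better lower bound on the radius. The main observation is that if $f,g\in H^3$ both vanish on the boundary, then $fg/x_3\in H^3$, with no loss of derivatives.

## 1. Introduction

In $\Omega=\mathbb R^2\times(0,\infty)$ consider
$$\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u_3|_{\partial\Omega}=0,$$
with $\nabla p\in L^2$. We call a vector field *admissible* if it satisfies the last two conditions. Throughout, $\|\cdot\|$ is the $H^3(\Omega)$ norm. Put
$$\phi=\frac{x_3}{1+x_3},\qquad J^\alpha=\phi^{\alpha_3}\partial^\alpha,\qquad M_\alpha=\binom{\alpha_1+\alpha_2}{\alpha_1},$$
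$$|f|_m=\sum_{|\alpha|=m}M_\alpha\|J^\alpha f\|,\qquad \|f\|_{X_\tau}=\sum_{m\ge1}|f|_m\frac{\tau^{m-1}}{(m-1)!}.$$
For $\varepsilon>0$, the norm $\|f\|_{A_\tau}$ is defined in the same way, with $J^\alpha$ replaced by $K^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}(\varepsilon\phi\partial_3)^{\alpha_3}$. These are the norms of the spaces $X^{\rm co}_\tau$ and $A^{\rm co}_\tau$ of [IKS]. As there, $u\in C([0,T_*);X_{\tau(t)})$ means that $\|u(t)-u(t_0)\|_{X_\sigma}\to0$ as $t\to t_0$, whenever $t_0<T_*$ and $\sigma<\tau(t_0)$.

### Previous results

Persistence of ordinary analyticity goes back to Bardos and Benachour [BB]; see also [AM, LO, CN]. Kukavica and Vicol [KV] treated the half-space, with an explicit radius. A local-in-time theory with a normal radius that vanishes at the wall appears in [KLS].

Persistence in $X_\tau$, and in $A_\tau$ for small $\varepsilon$, is due to Ingimarson, Kukavica and Sammartino [IKS, Theorems 2.1 and 2.2]. Their bound on the radius is
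$$\tau(t)\ge\tau_0\exp\Big(-C_0\int_0^t\Big(\|u\|_{H^r}^2+\|u_0\|_{H^r}+\int_0^s\|u\|_{H^r}^2\Big)ds\Big).\tag{1}$$
The constant $C_0$ given by their proof depends on the analytic norm of $u_0$; see the remark in Section 5. To my knowledge, theirs is the only previous proof.

### Results

**Theorem 1.** *Let $r\ge4$ and $\tau_0>0$. Let $u\in C([0,T_*);H^r)$ be a solution with $u_0\neq0$ and $a:=\|u_0\|_{X_{\tau_0}}<\infty$. There is a smooth, positive, strictly decreasing function $\tau$ on $[0,T_*)$ with $\tau(0)=\tau_0$ such that $u\in C([0,T_*);X_{\tau(t)})$ and*
$$\|u(t)\|_{X_{\tau(t)}}\le a+C\|u(t)\|_{H^4},\qquad \tau(t)\ge\frac{\tau_0}{(1+Cat)^2}\exp\Big(-C\int_0^t\|u\|_{H^4}\Big).\tag{2}$$
*Here $C$ is an absolute constant. Moreover, (1) holds with $C_0=C(1+a/\|u_0\|_{H^r})$.*

**Theorem 2.** *Suppose $\varepsilon^2+12\varepsilon\tau_0<1$, and put $\theta=12\varepsilon/(1-\varepsilon^2)$. Then Theorem 1 holds with $A$ in place of $X$, with $a=(1-\theta\tau_0)^{-2}(\|u_0\|+\|u_0\|_{A_{\tau_0}})$, and with $C$ depending only on $\varepsilon$.*

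We exclude the zero solution only because (1) would then contradict strict decrease. The condition on $\varepsilon$ makes explicit the smallness of $\varepsilon$ and $\varepsilon\tau_0$ assumed in [IKS, Section 4]. The continuity statement in their Theorem 2.2 is printed with $X$, evidently meaning $A$. Their separate theorem comparing the two norms is neither used nor reproved here.

### What is new

The proof in [IKS] for $X_\tau$ uses case analyses on multi-indices, a separate binomial estimate for each resulting term, and a combinatorial lemma from [KV]. It then needs an analytic local existence theorem and a continuation argument. Three simplifications replace these steps.

1. One product inequality (Lemma 3) handles every product containing a normal derivative, with no cases.
2. In an equivalent norm on $H^3$, multiplication by $\phi$ is a contraction. The pressure estimate then becomes a telescoping recursion (Lemma 4).
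3. A vertical shift of the data approximates the given solution by smooth ones (Lemma 6). No solution has to be constructed in an analytic class.

The whole a priori estimate is a single inequality, $\partial_tB\ll C(zB^2)'$, for a majorant series $B$. It gives the improved bound (2), and it also serves for $A_\tau$.

Several ideas are borrowed. Cauchy's majorants are used in a similar way by Grenier and Nguyen [GN]. Induction on the order of differentiation is as in [AM, CN], and the shrinking radius is as in [LO, KV, IKS]. The elementary binomial inequality below, and the exchange of normal for tangential derivatives of the pressure, come from [KV]. Special cases of the absence of loss in Lemma 3 appear in [IKS, Lemmas 3.6 and 4.6]. We assume no result from these papers.

## 2. Preliminaries

Let $H^\infty=\bigcap_kH^k(\Omega)$. Differential inequalities in $t$ are meant in the sense of distributions, so they pass to locally uniform limits. We use that $H^2(\Omega)$ and $H^3(\Omega)$ are algebras, together with three facts from the classical Sobolev theory (cf. [BoB, T]).

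**(S)** Admissible data in $H^\infty$ generate a solution $u\in C^1([0,T);H^\infty)$, which continues as long as $\|u\|$ stays bounded. It satisfies $\frac d{dt}\|u\|_{H^k}\le C_k\|u\|\,\|u\|_{H^k}$ for $k\ge3$.

**(T)** If $u$ is such a solution and $w\in C^1([0,T);H^\infty)$, then
$$\tfrac d{dt}\|w\|\le C\|u\|\,\|w\|+\|(\partial_t+u\cdot\nabla)w\|.$$

**(N)** If $\nabla p\in H^\infty$ and $\partial_3p|_{\partial\Omega}=0$, then $\|\nabla^2p\|\le C\|\Delta p\|$.

**Majorants.** For formal power series in $z$ with nonnegative coefficients, $P\ll Q$ means coefficientwise inequality, and a prime denotes $d/dz$. Note that $P-P(0)\ll zP'$. For numbers $c_\alpha\ge0$ and a function $f$, put
$$\langle c_\alpha\rangle=\sum_\alpha M_\alpha c_\alpha\frac{z^{|\alpha|}}{|\alpha|!},\qquad [f]=\big\langle\|J^\alpha f\|\big\rangle=\sum_{m\ge0}|f|_m\frac{z^m}{m!}.$$
Thus $\|f\|_{X_\tau}=[f]'(\tau)$. We have the two rules
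$$\langle c_{\alpha+e_i}\rangle\ll\langle c_\alpha\rangle',\qquad \Big\langle\sum_{\beta\le\alpha}\binom\alpha\beta c_\beta d_{\alpha-\beta}\Big\rangle\ll\langle c_\alpha\rangle\langle d_\alpha\rangle.\tag{3}$$
The first holds because $M_\alpha\le M_{\alpha+e_i}$. The second holds because, by Vandermonde's identity,
$$\frac{M_\alpha}{M_\beta M_{\alpha-\beta}}\binom\alpha\beta=\binom{\alpha_1+\alpha_2}{\beta_1+\beta_2}\binom{\alpha_3}{\beta_3}\le\binom{|\alpha|}{|\beta|}.$$

## 3. The estimate for smooth solutions

**Lemma 3.** *If $f,g\in H^\infty$ both vanish on $\partial\Omega$, then $\|fg/\phi\|\le C\|f\|\,\|g\|$.*

*Proof.* We have
$$\frac f\phi=f+\frac f{x_3}=f+\int_0^1(\partial_3f)(x_1,x_2,\lambda x_3)\,d\lambda .$$
Since $\int_0^1\lambda^{-1/2}d\lambda<\infty$, Minkowski's inequality gives Hardy's inequality $\|f/\phi\|_{H^2}\le C\|f\|$. The same holds for $g$. As $H^2$ is an algebra, both $fg/\phi$ and
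$$\nabla\Big(\frac{fg}\phi\Big)=\frac g\phi\,\nabla f+\frac f\phi\,\nabla g-\frac f\phi\,\frac g\phi\,\nabla\phi$$
are bounded in $H^2$ by $C\|f\|\,\|g\|$. ∎

Now let $f,g\in H^\infty$, and assume only that $f$ vanishes on $\partial\Omega$. Then $J^\beta f$ and $J^{\gamma+e_3}g=\phi J^\gamma\partial_3g$ both vanish there, so
$$\|J^\beta f\;J^\gamma\partial_3g\|\le C\|J^\beta f\|\,\|J^{\gamma+e_3}g\|\qquad\text{for all }\beta,\gamma.\tag{4}$$
The operators $J^\alpha$ obey the usual Leibniz rule. Hence (3) gives
$$[fg]\ll C[f][g]\ \text{ for all }f,g,\qquad [f\partial_3g]\ll C[f][g]'\ \text{ if }f|_{\partial\Omega}=0.\tag{5}$$

**Lemma 4.** *If $\nabla p\in H^\infty$, $-\Delta p=F$ and $\partial_3p|_{\partial\Omega}=0$, then $[\nabla p]'\ll C(z[F])'$.*

*Proof.* We must show that $|q|_m\le Cm|F|_{m-1}$ for $q=\partial_ip$ and $m\ge1$.

Since $|\zeta/(1+\zeta)|\le1$ for $\operatorname{Re}\zeta\ge-\frac12$, Cauchy's estimates bound $\phi^n$ in $W^{3,\infty}$ uniformly in $n$. Therefore
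$$\|f\|_*=\sup_{n\ge0}\|\phi^nf\|$$
is equivalent to $\|f\|$, and $\|\phi f\|_*\le\|f\|_*$. We use this norm in the rest of the proof.

The weight $M_\alpha$ counts the words $I$ in the letters $1,2$ for which $\partial_I=\partial_1^{\alpha_1}\partial_2^{\alpha_2}$. So
$$|f|_m=\sum_{k=0}^m|f|_{m,k},\qquad |f|_{m,k}=\sum_{I\in\{1,2\}^{m-k}}\|\partial_IJ^{ke_3}f\|_* .$$
Let $\Delta_h=\partial_1^2+\partial_2^2$. The words $I11$ and $I22$ are all distinct, so
$$|\Delta_hf|_{m-2,k}\le|f|_{m,k}.\tag{6}$$
Applying (N) to $\partial_Ip$, for the words $I$ of length $m-1$, gives
$$|q|_{m,0}+|q|_{m,1}\le C|F|_{m-1}.\tag{7}$$
For $2\le k\le m$, the equation gives
$$J^{ke_3}q=-\phi^2J^{(k-2)e_3}\Delta_hq-\phi^2J^{(k-2)e_3}\partial_iF .$$
When $i=3$, the last term equals $-\phi J^{(k-1)e_3}F$. So for every $i$,
$$|q|_{m,k}\le|q|_{m,k-2}+|F|_{m-1,k-2}+|F|_{m-1,k-1}.$$
Iterating down to (7), we get $|q|_{m,k}\le C|F|_{m-1}$ for every $k$. Now sum over $0\le k\le m$. ∎

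For a solution $u$, put $U=[u]$ and
$$B=\|u\|+U'=\sum_{n\ge0}b_n(t)z^n .$$
Thus $b_0=\|u\|+|u|_1\le C\|u\|_{H^4}$, and $b_n=|u|_{n+1}/n!$ for $n\ge1$.

**Proposition 5.** *Every $H^\infty$ solution satisfies $\partial_tB\ll C(zB^2)'$, that is,*
$$\dot b_n\le C(n+1)\sum_{i+j=n}b_ib_j\qquad(n\ge0).\tag{8}$$

*Proof.* Since $J^\alpha\partial_3=\partial_3J^\alpha-\alpha_3(\phi'/\phi)J^\alpha$, we have
$$(\partial_t+u\cdot\nabla)J^\alpha u=-R_\alpha-J^\alpha\nabla p,$$
where
$$R_\alpha=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta J^\beta u\cdot J^{\alpha-\beta}\nabla u-\alpha_3\phi'\,\frac{u_3J^\alpha u}\phi .$$
By (T),
$$\partial_tU\ll C\|u\|U+\big\langle\|R_\alpha\|\big\rangle+[\nabla p].\tag{9}$$

In the sum defining $R_\alpha$, use (4) for the normal terms and the algebra property for the tangential ones. The last term of $R_\alpha$ is present only if $\alpha_3\ge1$, and then Lemma 3 applies. Thus
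$$\|R_\alpha\|\le C\sum_{i=1}^3\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\|J^\beta u\|\,\|J^{\alpha-\beta+e_i}u\|+C|\alpha|\,\|u\|\,\|J^\alpha u\|.$$
By (3),
$$\big\langle\|R_\alpha\|\big\rangle\ll C(U-U(0))U'+C\|u\|\,zU'\ll CzB^2 .$$

The third component of the Euler equations gives $\partial_3p=0$ on $\partial\Omega$. By incompressibility,
$$F:=-\Delta p=\sum_{i,k\le2}\partial_iu_k\,\partial_ku_i+(\partial_1u_1+\partial_2u_2)^2+2\sum_{i\le2}\partial_iu_3\,\partial_3u_i.\tag{10}$$
For $i\le2$ we have $[\partial_iu]\ll U'$ and $\partial_iu_3|_{\partial\Omega}=0$. So (5) gives $[F]\ll CB^2$, and Lemma 4 gives $[\nabla p]'\ll C(zB^2)'$.

Differentiate (9) in $z$, and add the inequality $\frac d{dt}\|u\|\le C\|u\|^2$ from (S). Since $\|u\|B\ll B^2\ll(zB^2)'$, the result follows. ∎

## 4. Approximation by smooth solutions

Let $V$ be the Fréchet space defined by the seminorms $|\cdot|_m$, $m\ge0$. The next lemma is qualitative, so constants in its proof may depend on the order of differentiation.

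**Lemma 6.** *A solution $u\in C([0,T];H^4)$ with $u_0\in V$ is a limit in $C([0,T];V)$ of $H^\infty$ solutions. In particular, it satisfies (8).*

*Proof.* **The space $V$.** The topology of $V$ is also defined by the seminorms
$$N_\gamma(f)=\|\phi^{(\gamma_3-3)_+}\partial^\gamma f\|_{L^2},\qquad\gamma\in\mathbb N_0^3 .$$
Indeed, for $|\beta|\le3$,
$$\partial^\beta J^\alpha f=\phi^{\alpha_3}\partial^{\alpha+\beta}f+\sum_{j=1}^{\beta_3}O\big(\phi^{(\alpha_3-j)_+}\big)\,\partial^{\alpha+\beta-je_3}f .$$
This bounds $\|J^\alpha f\|$ by finitely many $N_\gamma(f)$. For the converse, take $\beta=\min(\gamma_3,3)e_3$ and $\alpha=\gamma-\beta$, and induct on $\gamma_3$.

**The data.** For $\delta>0$ put
$$g_\delta(x_1,x_2)=\int_0^\delta(u_{0,1},u_{0,2})\,dx_3,\qquad u_0^\delta(x)=u_0(x+\delta e_3)+e^{-x_3}(g_\delta,\operatorname{div}g_\delta).$$
Since $\operatorname{div}g_\delta=-u_{0,3}(\cdot,\delta)$, the field $u_0^\delta$ is admissible. All tangential derivatives of $u_0$ lie in $L^2$, so $g_\delta\to0$ in every $H^k(\mathbb R^2)$ by Cauchy–Schwarz. Since $\phi$ is bounded below on $\{x_3\ge\delta\}$, we have $u_0^\delta\in H^\infty$.

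As $\phi$ is increasing, the shifts $f\mapsto f(\cdot+\delta e_3)$ are contractions on each $L^2(\phi^{2k}dx)$, $k\ge0$. By density of $C_c(\Omega)$, they converge strongly to the identity. Hence $u_0^\delta\to u_0$ in $V$ and in $H^4$.

**Convergence in $H^3$.** Let $u^\delta$ be the solution with data $u_0^\delta$ given by (S). As long as $\|u^\delta-u\|\le1$, (S) bounds $u^\delta$ in $H^4$ uniformly in $\delta$. The energy identity for the difference gives
$$\tfrac d{dt}\|u^\delta-u\|_{L^2}\le\|\nabla u\|_{L^\infty}\|u^\delta-u\|_{L^2}.$$
By interpolation between $L^2$ and $H^4$, $\|u^\delta-u\|=o(1)$ uniformly on that time interval. So for small $\delta$ the interval is all of $[0,T]$, and $u^\delta\to u$ in $C([0,T];H^3)$.

**Convergence in $V$.** The coefficient $b_0$ of $u^\delta$ is uniformly bounded, by the $H^4$ bound. For $n\ge1$, inequality (8) is linear in $b_n$ and otherwise involves only $b_0,\dots,b_{n-1}$. By Gronwall's lemma and induction, $u^\delta$ is bounded in $C([0,T];V)$.

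If $|\gamma|\ge4$, choose $i\le2$ with $\gamma_i\ge1$, or else $i=3$ with $\gamma_3\ge4$. One integration by parts, with no boundary term, gives
$$N_\gamma(w)^2\le N_{\gamma-e_i}(w)\big(N_{\gamma+e_i}(w)+2\gamma_3N_\gamma(w)\big),\qquad w\in H^\infty .$$
Apply this to $w=u^\delta-u^{\delta'}$ and induct on $|\gamma|$, starting from the convergence in $H^3$. It follows that $u^\delta$ is Cauchy in $C([0,T];V)$. Its limit is $u$. ∎

## 5. Proof of Theorem 1

By Lemma 6, $u\in C([0,T_*);V)$ and (8) holds. For $n\ge1$ we have $n+1\le2(i+j)$. By symmetry in $i$ and $j$, (8) therefore gives an absolute constant $\kappa$ such that
$$\dot b_n\le\kappa\sum_{i+j=n}i\,b_ib_j\qquad(n\ge1).$$
The function $b_0$ is continuous, and $b_0\ge\|u\|_{L^2}=\|u_0\|_{L^2}>0$. Choose a smooth $h$ on $[0,T_*)$ with $b_0\le h\le2b_0$, and set
$$\mu(t)=\frac a{1+\kappa at},\qquad \tau(t)=\frac{\tau_0}{(1+\kappa at)^2}\exp\Big(-\kappa\int_0^th\Big).$$
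Then $\tau$ is smooth and positive, $\tau(0)=\tau_0$, and $\dot\tau/\tau=-\kappa(h+2\mu)<0$.

**The bounds.** Put
$$S_N=\sum_{n=1}^Nb_n\tau^n,\qquad Y_N=\sum_{n=1}^Nnb_n\tau^n\ge S_N.$$
We show by induction that $S_N\le\mu$, starting from $S_0=0$. If $S_{N-1}\le\mu$, then
$$\dot S_N\le\frac{\dot\tau}\tau Y_N+\kappa(b_0+S_{N-1})Y_N\le-\kappa\mu Y_N\le-\kappa\mu S_N .$$
So $(1+\kappa at)S_N$ is nonincreasing. Since $S_N(0)\le a$, we get $S_N\le\mu$. Letting $N\to\infty$ gives $\|u(t)\|_{X_{\tau(t)}}\le b_0+\mu$. Together with $h\le2b_0\le C\|u\|_{H^4}$, this proves (2).

The case $n=0$ of (8) gives $b_0(s)\le C\|u_0\|_{H^r}+C\int_0^s\|u\|_{H^r}^2$. Since also $(1+\kappa at)^{-2}\ge e^{-2\kappa at}$, we obtain (1) with the stated $C_0$.

**Continuity.** Let $\sigma<\rho<\tau(t_0)$. By (2), $\|u(t)\|_{X_\rho}\le D$ for some $D$ and all $t$ near $t_0$. Hence
$$\|u(t)-u(t_0)\|_{X_\sigma}\le\sum_{m=1}^N|u(t)-u(t_0)|_m\frac{\sigma^{m-1}}{(m-1)!}+2D\Big(\frac\sigma\rho\Big)^N .$$
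Let $t\to t_0$, using $u\in C([0,T_*);V)$, and then let $N\to\infty$. ∎

**Remark (the constant in (1)).** The dependence of $C_0$ on $a$ is also present in [IKS], although their statement does not display it. Their radius is chosen to satisfy
$$\dot\tau+C(\tau+\tau^2)(\|u\|_{H^4}+\|u\|_{X_\tau})\le0.$$
Comparing this with (1) at $t=0$ shows that, for fixed $\|u_0\|_{H^r}$, their $C_0$ grows at least linearly in $a$.

In the horizontally periodic setting, shear flows of DiPerna–Majda type [DM] show that some such dependence is unavoidable. Take $r=4$ and
$$u=\Big(f(x_3),\ \frac{e^{-x_3}}{\cosh2\tau_0-\cos(x_1-tf(x_3))},\ 0\Big),\qquad f=N^{-4}e^{-x_3}\sin Nx_3 .$$
These solutions start in $X_{\tau_0}$ and are bounded in $H^4$ for $0\le t\le1$, uniformly in $N$. At $t=1$ they have poles in the complex $x_3$-plane within $O(N^{-1}\log N)$ of the interval $[1,2]$.

## 6. Proof of Theorem 2

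Let $\Lambda=\varepsilon\phi\partial_3$. In this section $|f|_m$, $|f|_{m,k}$, $[f]$, $U$ and $B$ are defined with $K^\alpha$ in place of $J^\alpha$, and $C$ may depend on $\varepsilon$. The $K^\alpha$ commute with each other and obey the Leibniz rule.

Since $\phi'=(1-\phi)^2$, we have $\phi\partial_3J^\alpha=J^{\alpha+e_3}+\alpha_3(1-\phi)^2J^\alpha$. So the $K^\alpha$ and the $J^\alpha$ are related by a triangular system, with diagonal entries $\varepsilon^{\alpha_3}$ and coefficients polynomial in $\phi$. They therefore define the same space $V$, and Lemma 6 applies unchanged. Put
$$E=(1-8\varepsilon z)^{-1}\ll G=(1-\theta z)^{-1}.$$

**Powers of $\phi$.** We have $\Lambda\phi^l=\varepsilon l\phi^l(1-\phi)^2$ for every integer $l$. By induction, for integers $|n|\le2$,
$$\Lambda^j\phi^n=\phi^nP_{j,n}(\phi),$$
where $P_{j,n}$ is a polynomial of degree at most $2j$ whose coefficients have absolute sum at most $(8\varepsilon)^jj!$. Indeed, passing from $j$ to $j+1$ multiplies that sum by at most $4\varepsilon(2j+2)$. By the Leibniz rule and (3),
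$$\phi^{-n}K^\alpha(\phi^nf)=\sum_j\binom{\alpha_3}jP_{j,n}(\phi)K^{\alpha-je_3}f,\qquad \big\langle\|\phi^{-n}K^\alpha(\phi^nf)\|_*\big\rangle\ll E\,\big\langle\|K^\alpha f\|_*\big\rangle.\tag{11}$$

**Products.** Let $f|_{\partial\Omega}=0$, and write $f\partial_3g=\varepsilon^{-1}(f/\phi)\Lambda g$. By (11) with $n=-1$, the function $\phi K^\beta(f/\phi)$ vanishes on $\partial\Omega$. Lemma 3 gives
$$\|K^\beta(f/\phi)\,K^{\gamma+e_3}g\|\le C\|\phi K^\beta(f/\phi)\|\,\|K^{\gamma+e_3}g\|.$$
Hence $[f\partial_3g]\ll CE[f][g]'$. For an $H^\infty$ solution, (10) now gives $[F]\ll CEB^2$.

Write $u\cdot\nabla=u_1\partial_1+u_2\partial_2+\varepsilon^{-1}(u_3/\phi)\Lambda$. The commutator $R_\alpha=K^\alpha(u\cdot\nabla u)-u\cdot\nabla K^\alpha u$ consists exactly of the Leibniz terms with $\beta\ne0$. Since $EU-U(0)\ll zE(U'+8\varepsilon\|u\|)$, we get
$$\big\langle\|R_\alpha\|\big\rangle\ll C(EU-U(0))U'\ll CzEB^2 .$$

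**Pressure.** We work in the norm $\|\cdot\|_*$. By (11), $[\phi^nf]\ll E[f]$ for $n=0,1,2$. Let $q=\partial_ip$ and $Q=[q]'$. Following [IKS], we use the identity
$$\Lambda^2q=\varepsilon(1-\phi)^2\Lambda q-\varepsilon^2\phi^2\Delta_hq-\varepsilon^2\phi^2\partial_iF,$$
whose last term is $-\varepsilon\phi\Lambda F$ when $i=3$. The bounds (6) and (7) still hold, and $|q|_m=|q|_{m,0}+|q|_{m,1}+|\Lambda^2q|_{m-2}$ for $m\ge2$. Therefore
$$Q'\ll C[F]'+[\Lambda^2q]\ll CE[F]'+E(4\varepsilon Q+\varepsilon^2Q').$$
Also $Q\ll C|F|_0+zQ'$, by (7) with $m=1$. Thus
$$Q'\ll CE(|F|_0+[F]')+WQ',\qquad W=(\varepsilon^2+4\varepsilon z)E .$$
Since $W(0)<1$, the powers $W^n$ tend to $0$ coefficientwise, and we may iterate. As $E/(1-W)=G/(1-\varepsilon^2)$, we obtain $Q'\ll CG(|F|_0+[F]')$. Using $Q\ll C|F|_0+zQ'$ again, and $zG\ll G/\theta$, we conclude that
$$[\nabla p]'\ll CG\,(z[F])'.$$
By equivalence of norms, this also holds for $\|\cdot\|$.

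**Conclusion.** Insert these bounds in (9), as in Proposition 5. Since $PH'\ll(PH)'$ for any series $P,H$ with nonnegative coefficients,
$$\partial_tB\ll CG\,(zEB^2)'\ll C(zG^2B^2)'.$$
Multiplying by $G^2$, we see that $\widetilde B=G^2B$ satisfies
$$\partial_t\widetilde B\ll C(z\widetilde B^2)'.$$
This is exactly the inequality of Proposition 5, and by Lemma 6 it holds for the given solution. The constant term of $\widetilde B$ is $b_0$, and $B\ll\widetilde B$. The hypothesis on $\varepsilon$ gives $\theta\tau_0<1$, so the value of $\widetilde B$ at $t=0$, $z=\tau_0$ is $a<\infty$. The argument of Section 5, applied to the coefficients of $\widetilde B$, proves the theorem. ∎

## References

[AM] S. Alinhac and G. Métivier, *Propagation de l'analyticité locale pour les solutions de l'équation d'Euler*, Arch. Rational Mech. Anal. 92 (1986), 287–296.

[BB] C. Bardos and S. Benachour, *Domaine d'analycité des solutions de l'équation d'Euler dans un ouvert de $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977), 647–687.

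[BoB] J. P. Bourguignon and H. Brezis, *Remarks on the Euler equation*, J. Funct. Anal. 15 (1974), 341–363.

[CN] M. Cappiello and F. Nicola, *Some remarks on the radius of spatial analyticity for the Euler equations*, arXiv:1404.5904.

[DM] R. DiPerna and A. Majda, *Oscillations and concentrations in weak solutions of the incompressible fluid equations*, Comm. Math. Phys. 108 (1987), 667–689.

[GN] E. Grenier and T. T. Nguyen, *Generator functions and their applications*, arXiv:1912.00896.

[IKS] B. Ingimarson, I. Kukavica and M. Sammartino, *Persistence of conormal analyticity for the Euler equations in the half-space*, arXiv:2610.14408.

[KLS] I. Kukavica, M. C. Lombardo and M. Sammartino, *On the local analyticity for the Euler equations*, arXiv:2502.00427.

[KV] I. Kukavica and V. Vicol, *The domain of analyticity of solutions to the three-dimensional Euler equations in a half space*, Discrete Contin. Dyn. Syst. 29 (2011), 285–303.

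[LO] C. D. Levermore and M. Oliver, *Analyticity of solutions for a generalized Euler equation*, J. Differential Equations 133 (1997), 321–339.

[T] R. Temam, *On the Euler equations of incompressible perfect fluids*, J. Funct. Anal. 20 (1975), 32–43.
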